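\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem*{TheoremAprime}{Theorem A$'$}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of the robust transitivity\\ of singular hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier and Yang proved that, for an open and dense set of $C^1$ vector fields on a compact manifold, every singular hyperbolic Lyapunov stable chain-recurrence class is a robustly transitive attractor. Their proof builds a global cross section with expanding holonomies. It also relies on an earlier theorem, by which such a class is generically an attractor containing periodic orbits.

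We give a proof that needs neither. Both are replaced by a maximum principle for one function: the speed of the flow times the distance to the boundary of an invariant open subset of an unstable manifold.
\end{abstract}

\section{Introduction}

The attractor observed by Lorenz~\cite{Lo} and its geometric models~\cite{ABS,GW} contain a singularity on which regular orbits accumulate. They are not uniformly hyperbolic, and yet their transitivity survives perturbation. Singular hyperbolicity, defined in~\cite{MPP} in dimension three and extended to all dimensions in~\cite{MM}, describes their tangent dynamics. It does not provide shadowing or structural stability, so the classical proof of robust transitivity does not apply. Crovisier and Yang~\cite{CY} showed that the conclusion nevertheless holds for an open and dense set of vector fields. The purpose of this paper is to prove their theorem more simply.

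\paragraph{Precise setting.}
Let $M$ be a compact Riemannian manifold without boundary and $\cX^1(M)$ the space of its $C^1$ vector fields. We write $\varphi^X_t$, or $\varphi_t$, for the flow of $X$. The zeros of $X$ are its \emph{singularities}; the other points are \emph{regular}. A compact invariant set $\Lambda$ is:
\begin{itemize}
\item \emph{transitive} if one of its forward orbits is dense in it;
\item \emph{chain-transitive} if, for every $\varepsilon>0$, any two of its points are joined by a sequence $x_0,\dots,x_n\in\Lambda$, $n\ge1$, with $d(\varphi_{t_i}(x_i),x_{i+1})<\varepsilon$ for some $t_i\ge 1$; the maximal such sets are the \emph{chain-recurrence classes};
\item \emph{Lyapunov stable} if each neighborhood of $\Lambda$ contains the forward orbit of some neighborhood of $\Lambda$;
\item an \emph{attractor} if it is transitive and equals $\bigcap_{t>0}\varphi_t(V)$ for one of its neighborhoods $V$;
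\item \emph{robustly transitive} if it has a compact neighborhood $U$ such that $\bigcap_{t\in\RR}\varphi^Y_t(U)$ equals $\Lambda$ for $Y=X$ and is transitive for all $Y$ that are $C^1$-close to $X$.
\end{itemize}
We call $\Lambda$ \emph{positively singular hyperbolic} if there are a continuous invariant splitting $T_\Lambda M=E^{ss}\oplus E^{cu}$, with $E^{ss}\ne0$ as usual, and $T_0>0$ such that
$$\|D\varphi_{T_0}|_{E^{ss}(x)}\|\le\tfrac12,\qquad
\|D\varphi_{T_0}|_{E^{ss}(x)}\|\,\|D\varphi_{-T_0}|_{E^{cu}(\varphi_{T_0}(x))}\|\le\tfrac12,\qquad
\big|\det D\varphi_{-T_0}|_P\big|\le\tfrac12$$
for all $x\in\Lambda$ and all planes $P\subset E^{cu}(x)$. It is \emph{singular hyperbolic} if this holds for $X$ or for $-X$.

The symbol $\pitchfork$ denotes the set of transverse intersection points. The \emph{homoclinic class} of a hyperbolic periodic orbit $\gamma$ is $H(\gamma)=\overline{W^s(\gamma)\pitchfork W^u(\gamma)}$. Two such orbits are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other.

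\paragraph{Statement of the results.}
We prove the two theorems of~\cite{CY}, in every dimension.

\begin{theoremalph}[Crovisier--Yang]\label{t.A}
For every $X$ in an open and dense subset $\cU$ of $\cX^1(M)$, all the singular hyperbolic Lyapunov stable chain-recurrence classes of $X$ are robustly transitive attractors.
\end{theoremalph}

\begin{theoremalph}[Crovisier--Yang]\label{t.B}
One can choose $\cU$ so that each of these classes is either a singularity or a homoclinic class whose periodic orbits are hyperbolic and pairwise homoclinically related.
\end{theoremalph}

The main difficulty is to show that small center-unstable discs grow to a uniform size, although the singularities cut them. For Lorenz maps this goes back to Williams~\cite{W}. In~\cite[Section 4]{CY} it is obtained from a global cross section, a finite family of holonomies with their continuations, and an induction that balances expansion against cutting. Ara\'ujo~\cite{Ar} proves a similar growth property, also with a global Poincar\'e map. The proof in~\cite{CY} further needs to know that, generically, the class is an attractor and contains a periodic orbit. This is quoted from Pacifico--Yang--Yang~\cite{PYY}, who use entropy theory and Liao's shadowing lemma, and from Arbieto--L\'opez--Morales~\cite{ALM}.

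We do not follow the pieces of a disc. We take an invariant open subset $\Gamma$ of the unstable manifold of a periodic orbit, let $r$ be the distance to its boundary, and consider
$$h=|X|\cdot r.$$
This is an area, so it doubles in a fixed time wherever $r$ is small compared with $|X|$. Suppose that $r$ is very small on all of $\Gamma$. Then $h$ can approach its supremum only next to a singularity. A small displacement inside $\Gamma$ then gives an orbit which accelerates away from the singularity, and along which $h$ doubles until it exceeds its supremum. Hence $\Gamma$ contains a disc of uniform size.

This fact is used twice. Applied to periodic orbits near the class, it gives a periodic orbit $\gamma$ in the class. Applied to $W^u(\gamma)\setminus H(\gamma)$, it shows that this set is robustly empty. The outside inputs are classical hyperbolic theory, strong stable manifolds, and the closing and connecting lemmas with their standard generic consequences. No result of~\cite{CY,PYY,ALM,Ar} is used.

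\paragraph{Further discussion.}
The new argument is in Section~\ref{s.size} and Lemma~\ref{l.periodic}. The rest of Section~\ref{s.unstable} is a condensed form of~\cite[Section 3]{CY}. The plan of proving that the continuation of a generic class is a homoclinic class also comes from that paper. Reading area expansion as expansion normal to the flow is classical~\cite{MPP}. Working at a scale proportional to the speed is an idea of Liao, see~\cite[Section 2]{GY}. Rescaling at an almost maximal point is a familiar device in analysis, as in Zalcman's lemma~\cite{Z}.

On the way to Theorem~\ref{t.A}, \cite{CY} shows that $W^s(\gamma)$ is dense in a whole neighborhood of the attractor. We neither need nor reprove this. Nor do we treat classes that are not Lyapunov stable; for these see Rego and Vivas~\cite{RV}.

\section{Preliminaries}

``For $Y$ close to $X$'' means for all $Y$ in a $C^1$-neighborhood of $X$, which may depend on the choices already made. A subscript $Y$ denotes the continuation of a hyperbolic singularity or periodic orbit, or an invariant manifold for $Y$. For uniformly hyperbolic sets we refer to~\cite{FH}. Recall that homoclinic classes are transitive and that being homoclinically related is an equivalence relation.

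\subsection{Chain-recurrence classes}

Let $C(\sigma)$ be the chain-recurrence class of a singularity $\sigma$. We use three elementary facts.
\begin{itemize}
\item[(C1)] A Lyapunov stable set contains every point whose backward orbit accumulates on it.
\item[(C2)] If $\sigma$ is hyperbolic, then $Y\mapsto C(\sigma_Y)$ is upper semi-continuous.
\item[(C3)] If $x$ is regular and $\omega(x)$ contains a hyperbolic singularity $\rho$, then the closure of the forward orbit of $x$ meets $W^s(\rho)\setminus\{\rho\}$.
\end{itemize}

\subsection{Genericity}

The following properties do not involve singular hyperbolicity.

\begin{Proposition}\label{p.generic}
Every $X$ in a dense $G_\delta$ subset $\cG$ of $\cX^1(M)$ has the following properties.
\begin{enumerate}
\item\label{g.per} Singularities and periodic orbits are hyperbolic. Each chain-recurrence class that is not a singularity lies in the closure of the set of periodic points.
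\item\label{g.hom} A chain-recurrence class containing a periodic orbit $\gamma$ equals $H(\gamma)$.
\item\label{g.lyap} If a singularity $\sigma$ satisfies $W^u(\sigma)\subset C(\sigma)$, then $C(\sigma)$ is Lyapunov stable.
\item\label{g.conn} Let $\gamma$ be a periodic orbit and $\rho$ a singularity with $\dim W^u(\gamma)+\dim W^s(\rho)>\dim M$. If $x\in\overline{W^u(\gamma)}\cap W^s(\rho)$ is regular, then $W^u(\gamma)$ meets every neighborhood of $x$ in the manifold $W^s(\rho)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Items~\ref{g.per}--\ref{g.lyap} are standard consequences of the Kupka--Smale theorem, the closing lemma~\cite{PR} and the connecting lemma for pseudo-orbits~\cite{BC}; see~\cite[Section 3]{GY} for vector fields.

Item~\ref{g.conn} is also known, and we recall how it follows from the connecting lemma~\cite{H,WX}. That lemma reads as follows. \emph{Let $z$ be regular and not periodic, and let $\cV$ be a neighborhood of $X$. There is $\theta>0$ such that each neighborhood $\Delta$ of $\varphi_{[-\theta,0]}(z)$ contains a neighborhood $B$ of $z$ with this property: if $p,q\notin\Delta$, and if the forward orbit of $p$ and the backward orbit of $q$ meet $B$, then $q$ is on the forward orbit of $p$ for some $Y\in\cV$ equal to $X$ outside $\Delta$.}

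Fix a countable basis of open sets of $M$, closed under finite unions. For $O_1,O_2,O_3$ in the basis, let $\cO(O_1,O_2,O_3)$ be the set of vector fields having a hyperbolic periodic orbit $\gamma\subset O_1$, a hyperbolic singularity $\rho\in O_3$, and a point of $O_2\cap(W^u(\gamma)\pitchfork W^s(\rho))$ whose forward orbit lies in $O_3$. These sets are open, so we may require that $X\in\cG$ lies on none of their boundaries.

Given $\gamma,\rho,x$, take $O_1\supset\gamma$ containing no other periodic orbit, and $O_3\ni\rho$ so small that every forward orbit contained in $O_3$ lies in $W^s_{loc}(\rho)$. After replacing $x$ by an iterate, its forward orbit lies in $O_3$. Let $O_2\ni x$ be arbitrary. Apply the connecting lemma with $z=\varphi_{-1}(x)$ and $q=x$. Take $\overline\Delta$ disjoint from $\gamma$ and from the closure of the forward orbit of $x$, and take $p$ far in the past on an orbit of $W^u(\gamma)$ that meets $B$. For the resulting field, $x\in W^u(\gamma)\cap W^s(\rho)$ and the forward orbit of $x$ is unchanged. By the assumption on dimensions, a further small perturbation preserving the orbit of $x$ makes this intersection transverse. Thus $X$ is in the closure of $\cO(O_1,O_2,O_3)$, hence in this set. So $W^u(\gamma)$ meets $O_2\cap W^s_{loc}(\rho)$.
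\end{proof}

\subsection{Robust properties of singular hyperbolic sets}\label{ss.robust}

Let $\Lambda$ be positively singular hyperbolic for $X$. Given a compact neighborhood $U$ of $\Lambda$, put
$$\Lambda_Y=\bigcap_{t\in\RR}\varphi_t^Y(U).$$
This set is upper semi-continuous in $Y$. Note that $\Lambda_X$ may be larger than $\Lambda$. If $U$ is small and $Y$ is close to $X$, the following standard facts hold (see \cite[Appendix B]{BDV} and \cite{HPS,MPP,MM}).
\begin{itemize}
\item[(S1)] $\Lambda_Y$ is positively singular hyperbolic with uniform constants, and its splitting is continuous in $(Y,x)$.
\item[(S2)] Each $x\in\Lambda_Y$ has a strong stable manifold $W^{ss}_Y(x)$, tangent to $E^{ss}$ at points of $\Lambda_Y$. These manifolds are equal or disjoint, and the flow permutes them. The local manifolds $W^{ss}_{loc,Y}(x)$ are open discs, uniformly contracted by the flow and $C^1$-continuous in $(Y,x)$. Moreover $W^{ss}_Y(x)=\bigcup_{t\ge0}\varphi^Y_{-t}\big(W^{ss}_{loc,Y}(\varphi^Y_t(x))\big)$.
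\item[(S3)] A vector over $\Lambda_Y$ with bounded backward iterates has no component along $E^{ss}$. In particular $Y(x)\in E^{cu}(x)$ on $\Lambda_Y$.
\item[(S4)] Compact invariant subsets of $\Lambda_Y$ without singularities are hyperbolic, with stable bundle $E^{ss}$. By (S3), the unstable manifold of a periodic orbit of $\Lambda_Y$ therefore has tangent space $E^{cu}$ at each of its points in $\Lambda_Y$. At these points it is transverse to the strong stable manifolds.
\end{itemize}

\begin{Lemma}\label{l.sign}
A Lyapunov stable singular hyperbolic set $\Lambda$ that contains a hyperbolic singularity $\sigma$ is positively singular hyperbolic.
\end{Lemma}

\begin{proof}
Otherwise $\Lambda$ is positively singular hyperbolic for $-X$. The manifold $W^{ss}_{-X}(\sigma)$ lies in $\Lambda$ by (C1). It is invariant, so $X\in E^{ss}$ along it. By (S3), $X$ vanishes on it. This is impossible, since $\sigma$ is an isolated zero.
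\end{proof}

\section{Size of the unstable manifolds}\label{s.size}

We keep the setting of Section~\ref{ss.robust}; here $X$ need not be generic. Let $\gamma\subset\Lambda_Y$ be a periodic orbit with $W^u_Y(\gamma)\subset U$. A non-empty invariant open subset $\Gamma$ of $W^u_Y(\gamma)$ is called an \emph{unstable domain} of $Y$. Topological notions in $W^u_Y(\gamma)$ and in $\Gamma$ always refer to the topology of the immersed manifold. An unstable domain lies in $\Lambda_Y$, has tangent bundle $E^{cu}$ and contains no singularity.

\begin{Theorem}\label{t.size}
There is $\delta>0$ such that, for $Y$ close to $X$, every unstable domain $\Gamma$ of $Y$ contains a point $x$ with
$$W^{ss}_Y(z)\pitchfork\Gamma\neq\emptyset\quad\text{for all } z\in\Lambda_Y\cap B(x,\delta).$$
\end{Theorem}

\subsection{The distance to the boundary}

A $C^1$ path $c\colon[0,1)\to\Gamma$ is \emph{escaping} if no compact subset of $\Gamma$ contains it. For $x\in\Gamma$, let $r(x)\in(0,+\infty]$ be the infimum of the lengths of the escaping paths starting at $x$, and let
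$$h(x)=|Y(x)|\,r(x).$$
If a path of length $\ell$ in $\Gamma$ joins $x$ to $y$, then $r(y)\ge r(x)-\ell$.

\begin{Lemma}\label{l.graph}
For each $\eta\in(0,\frac14]$ there is $a_0>0$ such that the following holds for $Y$ close to $X$. If $x\in\Gamma$, $0<a\le a_0$ and $2a<r(x)$, then $\Gamma$ contains a disc which, in the chart $\exp_x$, is the graph of a $C^1$ map
$$g\colon\{u\in E^{cu}(x):|u|<a\}\to E^{ss}(x),\qquad g(0)=0,\quad\|Dg\|\le\eta.$$
On this disc, $r\ge r(x)-2a$.
\end{Lemma}

\begin{proof}
By (S1), if $a_0$ is small then on $B(x,2a_0)$ the chart is almost isometric and the tangent spaces of $\Gamma$ have slope at most $\eta$ over $E^{cu}(x)$. The projection to $E^{cu}(x)$ along $E^{ss}(x)$ is thus a local diffeomorphism on $\Gamma\cap B(x,2a_0)$. Lift to $\Gamma$, starting from $x$, a radius of the ball $\{|u|<a\}$. Any partial lift has length at most $\frac32a$. It therefore stays in $B(x,2a_0)$ and is not escaping, so it can be continued. Hence all radii lift entirely, and their lifts form the graph.
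\end{proof}

\subsection{Expansion}

Write $|u\wedge v|$ for the area spanned by two vectors. By (S1) there is $T>1$ such that, for $Y$ close to $X$ and $x\in\Lambda_Y$,
\begin{equation}\label{e.area}
|D\varphi^Y_{-t}u\wedge D\varphi^Y_{-t}v|\le\tfrac18|u\wedge v|\qquad\text{for all } u,v\in E^{cu}(x),\ t\ge T-1.
\end{equation}
Let $L\ge1$ bound, for these $Y$, the Lipschitz constant of $|Y|$ and the norms $\|D\varphi^Y_t\|$ for $|t|\le T+1$. For such $t$, the map $\varphi_t^Y$ changes $|Y|$ and $r$ by a factor between $L^{-1}$ and $L$, because it preserves the field $Y$ and the set of escaping paths. Put $\beta=1/(5L^4)$.

\begin{Lemma}\label{l.double}
If $x\in\Gamma$ and $r(x)\le\beta|Y(x)|$, then $h(\varphi^Y_T(x))\ge2h(x)$.
\end{Lemma}

\begin{proof}
Write $\varphi=\varphi^Y$ and $y=\varphi_T(x)$. Let $c$ be an escaping path from $y$ of length $\ell\le2r(y)$. Then
\begin{equation}\label{e.length}
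\ell\le 2L\beta|Y(x)|\le2L^2\beta|Y(y)|.
\end{equation}
In particular $\frac12|Y(y)|\le|Y|\le2|Y(y)|$ along $c$.

We pull $c$ back to a path orthogonal to the flow. Set $\tilde c(s)=\varphi_{-\tau(s)}(c(s))$, where
$$\tau(0)=T,\qquad
\tau'=\frac{\langle D\varphi_{-\tau}\,c',\,Y(\varphi_{-\tau}(c))\rangle}{|Y(\varphi_{-\tau}(c))|^2}.$$
The right-hand side is continuous in $(s,\tau)$. While $|\tau-T|\le1$, its modulus is at most $2L^2|c'|/|Y(y)|$, whose integral is at most $4L^4\beta<1$ by~\eqref{e.length}. Peano's theorem thus gives a solution on all of $[0,1)$, with $|\tau-T|<1$.

The path $\tilde c$ starts at $x$ and lies in $\Gamma$. It is escaping, since $c$ is escaping and $\tau$ is bounded. Its velocity $\tilde c\,'=D\varphi_{-\tau}\,c'-\tau'Y(\tilde c)$ is the orthogonal projection of $D\varphi_{-\tau}\,c'$ to $Y^\perp$. So its length is at most $L\ell$, and~\eqref{e.length} gives $|Y|\ge\frac12|Y(x)|$ along $\tilde c$. By orthogonality and~\eqref{e.area},
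$$\tfrac12|Y(x)|\,|\tilde c\,'|\le|\tilde c\,'\wedge Y(\tilde c)|
=|D\varphi_{-\tau}\,c'\wedge D\varphi_{-\tau}Y(c)|
\le\tfrac18|c'\wedge Y(c)|\le\tfrac14|Y(y)|\,|c'|.$$
Integrating gives $2h(x)\le|Y(y)|\,\ell$. Now let $\ell$ tend to $r(y)$.
\end{proof}

\subsection{The maximum principle}

\begin{Proposition}\label{p.max}
There is $\varepsilon>0$ such that $\sup_\Gamma r>\varepsilon$ for every $Y$ close to $X$ and every unstable domain $\Gamma$ of $Y$.
\end{Proposition}

\begin{proof}
Otherwise there are $Y_n\to X$ and unstable domains $\Gamma_n$ of $Y_n$ with $\sup_{\Gamma_n}r\to0$. As $r$ is finite, $\Gamma_n$ is not a periodic orbit, so $\dim\Gamma_n\ge2$. Let $f_n=\varphi^{Y_n}_T$ and define $s_n>0$ by
$$s_n^2=\sup_{\Gamma_n}h.$$
Then $s_n\to0$. Where $|Y_n|\ge s_n/\sqrt\beta$ we have $r\le s_n^2/|Y_n|\le\beta|Y_n|$. Lemma~\ref{l.double} therefore gives, for $z\in\Gamma_n$,
\begin{equation}\label{e.fast}
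|Y_n(z)|\ge s_n/\sqrt\beta\quad\Longrightarrow\quad h(f_n(z))\ge2h(z).
\end{equation}

\noindent\emph{An almost maximal point.}
Choose $x_n\in\Gamma_n$ with $h(x_n)>s_n^2/2$. This value cannot double, so $r(x_n)>\beta|Y_n(x_n)|$ by Lemma~\ref{l.double}. Hence $\beta|Y_n(x_n)|^2<s_n^2$ and $r(x_n)^2>\beta s_n^2/2$. With $b=\sqrt{\beta/18}$, this reads
$$|Y_n(x_n)|<s_n/\sqrt\beta,\qquad r(x_n)>3b\,s_n.$$
Along a subsequence, $x_n$ converges to a singularity $\sigma\in\Lambda_X$ of $X$, and $Y_n(x_n)/s_n$ converges to some $v\in T_\sigma M$.

\medskip\noindent\emph{A nearby point that accelerates.}
Let $A=DX(\sigma)$, and let $F$ be the sum of the generalized eigenspaces of $A$ for the eigenvalues with non-positive real part. The space $E^{cu}(\sigma)$ has dimension at least $2$, and $e^{tA}$ expands its areas exponentially. So $A|_{E^{cu}(\sigma)}$ has an eigenvalue with positive real part, and $A(E^{cu}(\sigma))\not\subset F$. We can therefore choose $u\in E^{cu}(\sigma)$ with $|u|<b$ and
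$$w:=v+Au\notin F.$$
Then $|e^{tA}w|\to\infty$ as $t\to+\infty$. Fix $N\ge1$ such that $|e^{kTA}w|>1/\sqrt\beta$ for all $k\ge N$.

Apply Lemma~\ref{l.graph} at $x_n$ with $a=bs_n$. Since $s_n\to0$ and $Y_n\to X$, we may let $\eta$ tend to $0$ as $n\to\infty$. This gives points $y_n\in\Gamma_n$ such that, in a chart at $\sigma$,
$$(y_n-x_n)/s_n\to u,\qquad r(y_n)\ge b\,s_n.$$
As $Y_n\to X$ in the $C^1$ topology, $Y_n(y_n)/s_n\to v+Au=w$. Hence, for each fixed $k$,
$$Y_n(f_n^k(y_n))/s_n=Df_n^k(y_n)\,Y_n(y_n)/s_n\longrightarrow e^{kTA}w.$$

\medskip\noindent\emph{The contradiction.}
Fix $j\ge1$. For $n$ large, \eqref{e.fast} applies at $f_n^k(y_n)$ for all $k=N,\dots,N+j$. Therefore
$$s_n^2\ \ge\ h(f_n^{N+j}(y_n))\ \ge\ 2^j\,h(f_n^N(y_n))\ \ge\ 2^j\cdot\frac{s_n}{\sqrt\beta}\cdot L^{-N}b\,s_n.$$
So $2^j\le L^N\sqrt\beta/b$ for every $j$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.size}]
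Take $x\in\Gamma$ with $r(x)>\varepsilon$. By Lemma~\ref{l.graph}, $\Gamma$ contains a disc centered at $x$, of uniform radius and of small slope over $E^{cu}(x)$. By (S2), the discs $W^{ss}_{loc,Y}(z)$ with $z\in\Lambda_Y$ near $x$ have uniform size and, near $x$, small slope over $E^{ss}(x)$. They cross the first disc transversely once $d(z,x)$ is smaller than a uniform $\delta>0$.
\end{proof}

\section{Density of the unstable manifold}\label{s.unstable}

In this section $X\in\cG$, and $\Lambda=C(\sigma)\ne\{\sigma\}$ is a singular hyperbolic Lyapunov stable class. By Lemma~\ref{l.sign}, Sections~\ref{ss.robust} and~\ref{s.size} apply to $\Lambda$. We do not yet know that $\Lambda$ is an attractor.

\begin{Theorem}\label{t.unstable}
The class $\Lambda$ contains a periodic orbit $\gamma$. If $U$ is small enough, then for $Y$ close to $X$:
\begin{enumerate}
\item $\Lambda_Y\subset\overline{W^u_Y(\gamma_Y)}$;
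\item $W^u_Y(\gamma_Y)\pitchfork W^s_Y(\gamma')\ne\emptyset$ for every periodic orbit $\gamma'\subset\Lambda_Y$.
\end{enumerate}
\end{Theorem}

We begin with two lemmas about $X$ itself.

\begin{Lemma}\label{l.periodic}
The class $\Lambda$ contains a periodic orbit.
\end{Lemma}

\begin{proof}
By Item~\ref{g.per} of Proposition~\ref{p.generic}, there are periodic points $p_n\to\sigma$. Let $\gamma_n$ be their orbits. Every backward orbit in $W^u(\gamma_n)$ accumulates on $p_n$. By Lyapunov stability, each neighborhood of $\Lambda$ thus contains $W^u(\gamma_n)$ for $n$ large. In particular these manifolds are unstable domains of $X$. Let $x_n\in W^u(\gamma_n)$ be given by Theorem~\ref{t.size}. We may assume that $x_n\to x\in\Lambda$.

By Item~\ref{g.per} again, there is a periodic point $z\in B(x,\delta)$ so close to $\Lambda$ that its orbit lies in $U$. For all large $n$, the manifold $W^{ss}(z)$ meets $W^u(\gamma_n)$, and so $z\in\overline{W^u(\gamma_n)}$. Hence $z$ lies in every closed neighborhood of $\Lambda$, that is, $z\in\Lambda$.
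\end{proof}

Fix a periodic orbit $\gamma\subset\Lambda$. By Item~\ref{g.hom} and (C1), $\Lambda=H(\gamma)=\overline{W^u(\gamma)}$.

\begin{Lemma}\label{l.regular}
For every regular point $x\in\Lambda$ we have $W^{ss}(x)\pitchfork W^u(\gamma)\ne\emptyset$.
\end{Lemma}

\begin{proof}
By (S4), any intersection of these manifolds is transverse. So the set
$$Z=\{x\in\Lambda:\ W^{ss}(x)\cap W^u(\gamma)=\emptyset\}$$
is compact. It is invariant and disjoint from $\gamma$, and it contains $W^{ss}(x)\cap\Lambda$ whenever it contains $x$. Suppose that some $x\in Z$ is regular.

If $\omega(x)$ contains a singularity $\rho$, then (C3) gives a regular point $y\in Z\cap W^s(\rho)$. The set $S=\bigcup_t\varphi_t(W^{ss}(y))$ lies in $W^s(\rho)$. As $X(y)\notin E^{ss}(y)$, it contains a disc of dimension $\dim E^{ss}+1$ centered at $y$. On the other hand, area expansion prevents the stable space of $\rho$ from containing a plane of $E^{cu}(\rho)$. Hence $\dim W^s(\rho)=\dim E^{ss}+1$, and $S$ is a neighborhood of $y$ in $W^s(\rho)$. By Item~\ref{g.conn}, $W^u(\gamma)$ meets $S$. Being invariant, it meets $W^{ss}(y)$, which contradicts $y\in Z$.

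If $\omega(x)$ contains no singularity, it is a hyperbolic subset of $Z$. Take a recurrent point $y\in\omega(x)$. The Anosov closing lemma and the local product structure give a periodic orbit $\gamma'$ such that $W^s(\gamma')$ meets the strong unstable manifold of $y$, and $W^u(\gamma')$ meets $W^{ss}(y)$. By (C1) the first intersection lies in $\Lambda$. So $\gamma'$, and then $W^u(\gamma')$, lie in $\Lambda$. The second intersection thus lies in $Z$, and so does its $\alpha$-limit set $\gamma'$. It follows that $W^s(\gamma')\cap\Lambda\subset Z$. By Item~\ref{g.hom} we get $\Lambda=H(\gamma')\subset Z$, which contradicts $\gamma\cap Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.unstable}]
Let $\rho\in\Lambda$ be a singularity. Since $\Lambda=H(\gamma)$ is transitive, (C3) gives a regular point in $\Lambda\cap W^s(\rho)$. By Lemma~\ref{l.regular}, $W^u(\gamma)\pitchfork W^s(\rho)\ne\emptyset$. This persists for $Y$ close to $X$, and the inclination lemma gives
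\begin{equation}\label{e.sing}
W^u_Y(\rho_Y)\subset\overline{W^u_Y(\gamma_Y)}.
\end{equation}
Let $O$ be an open neighborhood of the finitely many singularities of $\Lambda$. Take it so small that, for $Y$ close to $X$, any backward orbit contained in $O$ lies in one of these manifolds $W^u_Y(\rho_Y)$.

Call $x\in\Lambda_Y$ \emph{good} if $W^{ss}_{loc,Y}(x)\pitchfork W^u_Y(\gamma_Y)\ne\emptyset$. This condition is open in $(Y,x)$. By Lemma~\ref{l.regular}, each point of the compact set $\Lambda\setminus O$ has a good forward iterate for $X$. So there are $R>0$ and an open set $O'\supset\Lambda\setminus O$ such that, for $Y$ close to $X$, each $x\in\Lambda_Y\cap O'$ has a good iterate $\varphi_t^Y(x)$ with $0\le t\le R$. Reduce $U$ so that $U\subset O\cup O'$.

Let $x\in\Lambda_Y$. If its backward orbit eventually stays in $O$, then $x\in\overline{W^u_Y(\gamma_Y)}$ by~\eqref{e.sing}. Otherwise $\varphi^Y_{-t}(x)$ is good for arbitrarily large $t$. The image under $\varphi^Y_t$ of its local strong stable manifold contains $x$, meets $W^u_Y(\gamma_Y)$, and has diameter tending to $0$. This proves the first assertion. A periodic orbit of $\Lambda_Y$ cannot be contained in $O$, so it has a good point. This proves the second.
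\end{proof}

\section{Proofs of the main theorems}

We first treat a neighborhood of a generic vector field.

\begin{TheoremAprime}
Let $X\in\cG$ and let $\Lambda=C(\sigma)\ne\{\sigma\}$ be singular hyperbolic and Lyapunov stable. Then, for $Y$ close to $X$, the class $C(\sigma_Y)$ is a robustly transitive attractor and a homoclinic class. Its periodic orbits are hyperbolic and pairwise homoclinically related.
\end{TheoremAprime}

\begin{proof}
Take $\gamma$ and $U$ from Theorem~\ref{t.unstable}. For $Y=X$ that theorem gives $\Lambda_X\subset\overline{W^u(\gamma)}=\Lambda$, so $\Lambda_X=\Lambda$.

By Lyapunov stability, some compact neighborhood $V$ of $\Lambda$ has its forward orbit in $\Int U$. The invariant set $\bigcap_{t>0}\overline{\varphi_{[t,\infty)}(V)}$ lies in $U$, hence in $\Lambda$. So $\varphi_{t_0}(V)\subset\Int V$ for some $t_0>0$. For $Y$ close to $X$ we still have
$$\varphi^Y_{t_0}(V)\subset V,\qquad\varphi^Y_{[0,t_0]}(V)\subset U,\qquad\Lambda_Y\subset\Int V.$$
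The forward $Y$-orbit of $V$ therefore stays in $U$. Consequently $\Lambda_Y=\bigcap_{t>0}\varphi^Y_t(V)$, and $\Lambda_Y$ contains the unstable manifolds of its periodic orbits.

Let $\delta$ be given by Theorem~\ref{t.size}. Choose finitely many points of $W^s(\gamma)\pitchfork W^u(\gamma)$ that are $\delta/2$-dense in $\Lambda=H(\gamma)$. For $Y$ close to $X$, their continuations lie in $\Lambda_Y\cap W^s_Y(\gamma_Y)$ and are $\delta$-dense in $\Lambda_Y$. Their strong stable manifolds lie in $W^s_Y(\gamma_Y)$, so Theorem~\ref{t.size} gives
\begin{equation}\label{e.cross}
\Gamma\pitchfork W^s_Y(\gamma_Y)\ne\emptyset\quad\text{for every unstable domain $\Gamma$ of $Y$.}
\end{equation}
The set $W^u_Y(\gamma_Y)\setminus H(\gamma_Y)$ is invariant, is open in $W^u_Y(\gamma_Y)$, and contains no transverse homoclinic point of $\gamma_Y$. By~\eqref{e.cross} it is empty. With Theorem~\ref{t.unstable} we obtain
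$$\Lambda_Y=\overline{W^u_Y(\gamma_Y)}=H(\gamma_Y).$$
This holds for all $Y$ in an open neighborhood of $X$, so each of these sets $\Lambda_Y$ is a robustly transitive attractor. It contains $\sigma_Y$, hence lies in $C(\sigma_Y)$. Conversely $C(\sigma_Y)\subset U$ by (C2), and so $C(\sigma_Y)=\Lambda_Y$.

Finally, a periodic orbit $\gamma'\subset\Lambda_Y$ is hyperbolic by (S4). It is homoclinically related to $\gamma_Y$, by~\eqref{e.cross} for $\Gamma=W^u_Y(\gamma')$ and by the second assertion of Theorem~\ref{t.unstable}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.A} and~\ref{t.B}]
A singular hyperbolic class without singularities is uniformly hyperbolic. For such a class the conclusions are classical and hold for every vector field. So only the classes of singularities need attention.

Let $\cU$ be the interior of the set of vector fields satisfying the conclusions of both theorems. We show that $\cU$ meets every non-empty open set $\cV\subset\cX^1(M)$. After reducing $\cV$, the singularities of $Y\in\cV$ are hyperbolic and are given by finitely many continuations $\sigma_{1,Y},\dots,\sigma_{m,Y}$. By (C2) and by (S1) applied to $\pm Y$, each set
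$$\cS_i=\{Y\in\cV:\ C(\sigma_{i,Y})\text{ is singular hyperbolic}\}$$
is open. Reducing $\cV$ at most $m$ more times, we may assume that each $\cS_i$ is empty or equal to $\cV$.

Choose $X\in\cV\cap\cG$. For each $i$ with $\cS_i=\cV$, write $\sigma=\sigma_{i,X}$. There are three cases.
\begin{itemize}
\item $W^u(\sigma)\not\subset C(\sigma)$. This persists for $Y$ close to $X$, by (C2) and the continuity of compact parts of the unstable manifold. By (C1), $C(\sigma_Y)$ is then not Lyapunov stable, and there is nothing to prove.
\item $W^u(\sigma)\subset C(\sigma)=\{\sigma\}$. Then $\sigma$ is a hyperbolic sink. For $Y$ close to $X$, the class $C(\sigma_Y)=\{\sigma_Y\}$ is a robustly transitive attractor.
\item $W^u(\sigma)\subset C(\sigma)\ne\{\sigma\}$. Then $C(\sigma)$ is Lyapunov stable by Item~\ref{g.lyap} of Proposition~\ref{p.generic}, and Theorem~A$'$ applies.
\end{itemize}
The conclusions thus hold for every $Y$ close to $X$, that is, $X\in\cU\cap\cV$.
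\end{proof}

\end{document}
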